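# Linearised stability for size-structured populations without regularity in size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the principle of linearised stability and instability for size-structured consumer–resource models with resource-dependent growth. If the growth rate is bounded away from zero, the vital rates need only be measurable in size. In particular, all of them may jump at maturation, a case left open by Barril, Calsina, Diekmann and Farkas. The theorem also covers growth that stops, distributed sizes at birth, several resources, and initial data in unweighted $L^1$ or in spaces of measures. It identifies the exponential rate of convergence.

## 1. Introduction

We study the system

$$
\begin{aligned}
&\partial_t n+\partial_x\big(g(x,S)n\big)=-\mu(x,S)n+b(t)\,m,\qquad x\in I=[x_b,\infty),\\
&b(t)=\int\beta(x,S(t))\,n(t,dx),\qquad S'=f(S)-\int\gamma(x,S)\,n(t,dx).
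\end{aligned}\tag{1}
$$

Here $n(t)$ is the size distribution of the consumer and $S(t)\in\mathbb R^d$ is the resource. The measure $m$ is a fixed finite reference measure for sizes at birth, and $\beta$ and $b$ take values in $L^2(m)$. The classical model has $d=1$ and $m=\delta_{x_b}$. Its birth term is the boundary condition $gn|_{x=x_b}=b$.

The solution operators of (1) are in general not differentiable, because they translate the initial density over a distance that depends on $S$. The standard linearisation theorems therefore do not apply.

### Previous results

The best result we know for the classical model is due to Barril, Calsina, Diekmann and Farkas [1, Theorem 5.5]. They show that the roots of a characteristic equation decide stability and instability under the following assumptions.

* $g,\mu,\beta,\gamma$ are bounded and Lipschitz, with globally Lipschitz derivatives, and $f$ is $C^1$.
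* $g$ is bounded away from zero and equals a constant $g_\infty$, independent of $S$, for all large $x$.
* $|\mu(x,S)-\hat\mu|/g(x,S)$ is dominated by an integrable function of $x$, for a constant $\hat\mu>0$.
* The state space is $L^1(e^{\kappa x}dx)$ with $2\hat\mu/(3g_\infty)<\kappa<\hat\mu/g_\infty$. This is their condition $0<3\mu_0<\hat\mu$.

Their proof passes through a semiflow on histories and the theory in [2]. They leave three problems open: a direct proof; the principle for rates that jump at maturation, as in the *Daphnia* model [4]; and general size-structured models, whose renewal equation is infinite-dimensional. The 2025 survey [6] presents [1] as the available theorem.

Other results concern special or different models. Separable growth rates are treated in [8], and a scalar example with state-dependent delay in [5]. For rates that depend directly on the population, the principle is stated in [7]. Yu and Wang [10] consider prescribed inflow on a bounded size interval, with regular coefficients and growth bounded away from zero. They obtain nonlinear stability for perturbations that are small in $BV$.

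### What is new

Theorem 1 contains [1, Theorem 5.5] and goes beyond it in five ways.

1. No regularity in size is required on a size range where growth is bounded away from zero. This settles the problem of jumps at maturation.
2. The two structural conditions at infinity are replaced by a survival estimate. Growth may vanish or change sign at large sizes.
3. Sizes at birth may be distributed, with a law depending on the mother and on the resource.
4. Under the hypotheses of [1], every weight $0\le\kappa<\hat\mu/g_\infty$ is allowed, and the data may be measures. For larger $\kappa$, a positive steady state is not in the space.
5. We obtain an exponential estimate that is linear in the initial perturbation, and show that no rate faster than that of the leading root is possible.

The proof is direct. We compare $n(t)$ with the density $n_*g(\cdot,S_*)/g(\cdot,S(t))$, which has the steady *flux*. The difference solves the transport equation with a source containing no size derivative. Strong continuity of transport with respect to $S$ then suffices to linearise.

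Treating $S$ first as a given input follows [3]. Diekmann and Scarabel [6, Section 8] suggested separating an exponentially decaying part of the solution from a differentiable part, and our argument carries out a version of that suggestion.

## 2. Setting and main theorem

Put $Y=L^2(m)$ and $E=Y\times\mathbb R^d$, and let $h=(\beta,-\gamma)$, with values in the Hilbert space $E$. Fix

* an open ball $V\subset\mathbb R^d$ with centre $S_*$;
* a weight $w\in C^1(I)$ with $w\ge1$ and $|w'|\le Lw$;
* a size $x_1\in(x_b,\infty]$.

Write $I_0=[x_b,x_1)$ and $I_1=[x_1,\infty)$. The simplest case is $w=1$ and $x_1=\infty$, so that $I_1$ is empty. The set $I_1$ serves to accommodate growth that stops.

**(A1)** The functions $g,\mu,h/w$ on $I\times V$ are Borel in $x$, bounded by $L$, and $L$-Lipschitz in $S$. Also $\mu\ge0$, $\beta\ge0$, and $f$ is Lipschitz on $V$. The measure $m$ is concentrated on $I_0$, and $w\in L^2(m)$.

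**(A2)** We have $g\ge g_0>0$ on $\overline{I_0}\times V$. On $I_1$, the functions $g,\mu,h/w$ are $L$-Lipschitz in $x$, and $\partial_xg\le\omega$ for some $\omega\ge0$. If $I_1$ is empty, take $\omega=0$.

An *environment* is a locally Lipschitz function of time with values in $V$. An environment on a compact interval is extended by constants when necessary. Let $X_S(t,s,x)$, $t\ge s$, be the absolutely continuous solution of $X'=g(X,S(t))$, $X(s)=x$. It exists and is unique by Lemma 2. The survival probability is

$$F_S(t,s,x)=\exp\Big(-\int_s^t\mu\big(X_S(r,s,x),S(r)\big)\,dr\Big).$$

**(A3)** There are $M,\nu>0$ such that, for every environment,

$$w(X_S(t,s,x))\,F_S(t,s,x)\le Me^{-(\nu+\omega)(t-s)}w(x).$$

For $w=1$ and $x_1=\infty$, this holds whenever $\mu\ge\nu$ for all large sizes.

### Solutions and steady states

For a signed measure $n$, write $\langle\psi,n\rangle=\int\psi\,dn$ and $\|n\|=\int w\,d|n|$. Initial data are $S_0\in V$ and a measure $n_0\ge0$ with $\|n_0\|<\infty$.

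As in [1], solutions are defined along characteristics. A solution consists of an environment $S$ with $S(0)=S_0$, a locally bounded measurable $Y$-valued function $b\ge0$, and the measures $n(t)$ given by

$$
\begin{aligned}
\langle\psi,n(t)\rangle&=\langle\Psi(0,\cdot),n_0\rangle+\int_0^t\!\!\int\Psi(s,\cdot)\,b(s)\,dm\,ds,\\
\Psi(s,x)&=\psi(X_S(t,s,x))\,F_S(t,s,x).
\end{aligned}\tag{2}
$$

We require the equation for $b$ in (1) for all $t$, and the equation for $S$ for almost all $t$.

A star denotes evaluation at $S_*$. Thus $g_*=g(\cdot,S_*)$ and $X_*(a,x)=X_{S_*}(a,0,x)$, and so on. We fix a steady state, that is, a constant solution $(n_*,b_*,S_*)$. Letting $t\to\infty$ in (2) gives

$$\langle\psi,n_*\rangle=\int_0^\infty\!\!\int\psi(X_*(a,\xi))\,F_*(a,\xi)\,b_*(\xi)\,m(d\xi)\,da. \tag{3}$$

By Lemma 2, $n_*$ has a density, also denoted by $n_*$.

**(A4)** The function $f$ is differentiable at $S_*$. For $n_*$-almost every $x$, so are $g(x,\cdot)$, $\mu(x,\cdot)$ and $h(x,\cdot)$. We denote their derivatives at $S_*$ by $\dot g(x),\dot\mu(x),\dot h(x)$. For $n_*$-almost every $x\in I_0$, $g(x,\cdot)$ is $C^1$ on $V$.

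### The characteristic equation

For $\operatorname{Re}\lambda>-\nu$, put

$$k(a,x)=h_*(X_*(a,x))F_*(a,x),\qquad P_\lambda(x)=\int_0^\infty e^{-\lambda a}k(a,x)\,da .$$

We show in Section 3 that $P_\lambda$ is locally Lipschitz, with $|P_\lambda|+|P_\lambda'|\le C_\lambda w$. On the complexification of $E$, define

$$
\Delta(\lambda)(y,z)=\big(y,\lambda z-f'(S_*)z\big)-\int P_\lambda\,y\,dm-\int\big(\dot h-P_\lambda\dot\mu+P_\lambda'\dot g\big)z\;n_*\,dx. \tag{4}
$$

A *root* is a number $\lambda$ with $\operatorname{Re}\lambda>-\nu$ for which $\Delta(\lambda)$ is not injective. Formula (4) is what one obtains by testing the formally linearised PDE against $P_\lambda$. For a single birth size, $\Delta$ is a square matrix of order $d+1$. Under the hypotheses of [1] it is their characteristic matrix; see Section 8.1.

Let $\mathcal T$ be the set of Borel functions $\psi$ with $|\psi|\le w$ whose restriction to $I_1$ is locally Lipschitz with $|\psi'|\le w$. Set $\|n\|_\flat=\sup_{\psi\in\mathcal T}\langle\psi,n\rangle$. Then

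$$\|1_{I_0}n\|\le\|n\|_\flat\le\|n\|.$$

In particular, **the two norms coincide when $x_1=\infty$**. For a solution, write

$$\eta=\|n_0-n_*\|+|S_0-S_*|,\qquad D(t)=\|n(t)-n_*\|_\flat+|S(t)-S_*|.$$

**Theorem 1.** *Assume (A1)–(A4). Every initial datum has a unique maximal solution, and $n(t)$ has a density if $n_0$ does. Each half-plane $\operatorname{Re}\lambda\ge\sigma>-\nu$ contains finitely many roots.*

*(a) Suppose that all roots have negative real part. Then the steady state is locally asymptotically stable in the norm $\|n\|+|S|$. Moreover, let $0<\alpha<\nu$ be such that all roots satisfy $\operatorname{Re}\lambda<-\alpha$. There are $C,\delta>0$ such that every solution with $\eta\le\delta$ is global and satisfies*

$$D(t)+|b(t)-b_*|\le Ce^{-\alpha t}\eta\qquad(t\ge0). \tag{5}$$

*(b) Let $\lambda_0$ be a root and let $-\nu<\sigma<\operatorname{Re}\lambda_0$. There are $\delta>0$, $e\in\mathbb R^d$ and $0\le\zeta\in C_c^\infty(x_b,\infty)$ with the following property. For all sufficiently small $\varepsilon>0$, the datum $(n_*+\varepsilon\zeta,S_*+\varepsilon e)$ has no global solution satisfying both $\sup_t D(t)\le\delta$ and $D(t)=O(e^{\sigma t})$.*

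*In particular, taking $\sigma=0$, a root with positive real part implies instability in both norms. Taking $\sigma=-\alpha$, estimate (5) fails if a root has real part greater than $-\alpha$.*

Sections 3–5 use only (A1)–(A3).

## 3. Individual trajectories

In Lemmas 2 and 3, environments are $\Lambda$-Lipschitz and $0\le t-s\le T$. Constants may depend on $\Lambda$ and $T$.

**Lemma 2.** *Characteristics exist and are unique, $I_1$ is forward invariant, and*

$$C^{-1}|x-\tilde x|\le|X_S(t,s,x)-X_S(t,s,\tilde x)|\le C|x-\tilde x|. \tag{6}$$

*For each $x\in I_0$ there is $c_x>0$ such that*

$$X_S(t,s,x)-X_S(t,s',x)\ge c_x(s'-s)\qquad(s\le s'\le t). \tag{7}$$

*Proof.* For $x\in I_0$, solve

$$\vartheta'(\xi)=1/g\big(\xi,S(\vartheta(\xi))\big),\qquad\vartheta(x)=s,$$

on $[x,x_1)$. The right side is bounded, measurable in $\xi$ and Lipschitz in $\vartheta$, so Carathéodory's theorem applies. The solution is bi-Lipschitz, and its inverse is a characteristic. On $I_1$, use the Picard–Lindelöf theorem. Since $g(x_1,S)\ge g_0$, the resulting solution stays in $I_1$.

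Put $\pi(x,S)=1/g(\min(x,x_1),S)\in[1/L,1/g_0]$. The product $\pi g$ equals $1$ on $\overline{I_0}$, so it is Lipschitz in $x$ on all of $I$. For any two characteristics $X,\tilde X$, set

$$\ell(r)=\int_{X(r)}^{\tilde X(r)}\pi(x,S(r))\,dx .$$

Then $\ell$ is Lipschitz and $|\ell|$ is comparable to $|X-\tilde X|$. The substitution rule gives

$$\int_{X(r)}^{X(r+\varepsilon)}\pi(x,S(r))\,dx=\int_r^{r+\varepsilon}(\pi g)(X(r'),S(r'))\,dr'+O(\varepsilon^2),$$

and likewise for $\tilde X$. Since $\pi g$ is Lipschitz in $x$ and $\pi$ is Lipschitz in $S$, we get

$$|\ell(r+\varepsilon)-\ell(r)|\le C\varepsilon|\ell(r)|+O(\varepsilon^2).$$

Thus $|\ell'|\le C|\ell|$ almost everywhere. Gronwall's inequality, in both time directions, gives uniqueness and (6).

Finally, $X_S(s',s,x)-x\ge\min(g_0(s'-s),x_1-x)$. Applying (6) from time $s'$ gives (7). ∎

The instantaneous output $k_S$ below need not depend continuously on $S$. The cumulative output $G_S$ does:

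$$k_S(t,s,x)=h(X_S(t,s,x),S(t))F_S(t,s,x),\qquad G_S(t,s,x)=\int_s^tk_S(r,s,x)\,dr .$$

**Lemma 3.** *Let $d_0=\max_{[s,t]}|S-\tilde S|$. At the point $(t,s,x)$,*

$$|X_S-X_{\tilde S}|+|F_S-F_{\tilde S}|+\frac{|G_S-G_{\tilde S}|}{w(x)}\le C(t-s)\,d_0. \tag{8}$$

*Moreover, $X_S$, $F_S$ and $G_S/w(x)$ are $C$-Lipschitz in $s$, and $F_S$ is $C$-Lipschitz in $x$.*

*Proof.* Let $X,\tilde X$ be the two characteristics starting at $(s,x)$. Along both, $w\le Cw(x)$ on bounded time intervals. Let $r_1\in[s,\infty]$ be the first time at which $X\in I_1$.

We compare the two individuals at equal sizes. Define a time change $\tau$ by $\tau(s)=s$,

$$\tilde X(\tau(r))=X(r)\quad(r<r_1),\qquad\tau'(r)=1\quad(r>r_1),$$

and continuity at $r_1$. For almost every $r<r_1$,

$$\tau'(r)=\frac{g(X(r),S(r))}{g(X(r),\tilde S(\tau(r)))}.$$

Hence $|\tau'-1|\le C(d_0+\Lambda|\tau(r)-r|)$. By Gronwall's inequality, on $[s,t]$,

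$$|\tau'-1|+|\tilde S\circ\tau-S|\le Cd_0,\qquad|\tau(r)-r|\le Cd_0(r-s).$$

Up to time $r_1$, the functions $X$ and $\tilde X\circ\tau$ coincide. Afterwards both lie in $I_1$, where $g$ is Lipschitz, so $|\tilde X(\tau(r))-X(r)|\le Cd_0(r-s)$. In both cases, the values of $\mu$ at $(X,S)(r)$ and at $(\tilde X,\tilde S)(\tau(r))$ differ by at most $Cd_0$. Those of $h$ differ by at most $Cd_0w(x)$.

Substituting $\tau$ in the integrals defining $F_{\tilde S}$ and $G_{\tilde S}$ now gives

$$|F_{\tilde S}(\tau(r),s,x)-F_S(r,s,x)|+\frac{|G_{\tilde S}(\tau(r),s,x)-G_S(r,s,x)|}{w(x)}\le Cd_0(r-s).$$

The functions $X$, $F$ and $G/w(x)$ are Lipschitz in their first argument. Replacing $\tau(t)$ by $t$ therefore proves (8).

Their values at $(t,s+\varepsilon,x)$ in the environment $S$ equal their values at $(t-\varepsilon,s,x)$ in the environment $S(\cdot+\varepsilon)$. So (8) gives Lipschitz continuity in $s$.

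On $I_1$, $F_S$ is Lipschitz in $x$ by (6) and (A2). Let $x<x'$ lie in $\overline{I_0}$. The characteristic from $(s,x)$ reaches $x'$ at a time $s'\le s+(x'-x)/g_0$. If $s'\le t$, use

$$F_S(t,s,x)=F_S(s',s,x)F_S(t,s',x')$$

and Lipschitz continuity in $s$. If $s'>t$, both $F_S(t,s,x)$ and $F_S(t,s,x')$ are $1+O(x'-x)$. ∎

**Lemma 4.** *Let $S_j$ be $\Lambda$-Lipschitz environments on $\mathbb R$ that converge uniformly to $S_*$. For every $x$ and $T$, the functions $a\mapsto k_{S_j}(0,-a,x)$ converge to $k(\cdot,x)$ in $L^2(0,T;E)$. For $x\in I_1$ they also converge pointwise.*

*Proof.* Put $X_j(a)=X_{S_j}(0,-a,x)$. By (8), $X_j\to X_*(\cdot,x)$ uniformly on $[0,T]$, and the survival probabilities converge uniformly too. By (A1), it suffices to show that $h_*\circ X_j\to h_*\circ X_*$.

For $x\in I_1$, this follows from continuity of $h_*$ on $I_1$. For $x\in I_0$, inequality (7) gives

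$$\int_0^T|\varphi(X_j(a))|^2\,da\le c_x^{-1}\int_x^{x+LT}|\varphi(\xi)|^2\,d\xi$$

for every Borel function $\varphi$, and the same holds for $X_*$. Now approximate $h_*$ in $L^2(x,x+LT;E)$ by continuous functions. ∎

### A uniform bound

For $\psi\in\mathcal T$ and $a=t-s$, the function $\Psi$ in (2) satisfies

$$|\Psi(s,x)|+1_{I_1}(x)\,|\partial_x\Psi(s,x)|\le C(1+a)e^{-\nu a}w(x), \tag{9}$$

with $C$ independent of the environment. Indeed, on $I_1$ the maps $X_S(t,s,\cdot)$ and $\log F_S(t,s,\cdot)$ have Lipschitz constants at most $e^{\omega a}$ and $Lae^{\omega a}$, respectively. Hence $|\partial_x\Psi|\le(1+La)e^{\omega a}w(X_S)F_S$, and (A3) applies. The same proof gives (9) for $k_S$ and $k$.

It follows that $|P_\lambda|\le C_\lambda w$ on $I$, and that $|P'_\lambda|\le C_\lambda w$ on $I_1$. For $x<x'$ in $\overline{I_0}$, substituting size for age gives

$$P_\lambda(x)=\int_x^{x'}\frac{h_*(\xi)}{g_*(\xi)}\,e^{-\int_x^\xi(\lambda+\mu_*)/g_*}\,d\xi+e^{-\int_x^{x'}(\lambda+\mu_*)/g_*}P_\lambda(x').$$

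Thus $P_\lambda$ is locally Lipschitz on $I$, and

$$g_*P_\lambda'=(\lambda+\mu_*)P_\lambda-h_*\quad\text{a.e. on }I_0. \tag{10}$$

In particular, $|P_\lambda'|\le C_\lambda w$ on $I_0$ as well.

## 4. Well-posedness

**Proposition 5.** *Every initial datum has a unique maximal solution. If it is not global, then $S$ leaves every compact subset of $V$. The function $\|n(t)\|$ is continuous. If $n_0$ has a density, so does $n(t)$.*

*Proof.* Let $\Lambda\ge\sup_V|f|+LM\|n_0\|+1$. Choose $T\le1$ such that

$$LM\|w\|_Y\Lambda T\le1,\qquad\Lambda T<\operatorname{dist}(S_0,\partial V).$$

Consider the $\Lambda$-Lipschitz maps $Z=(B,S):[0,T]\to E$ with $Z(0)=(0,S_0)$ and $B$ nondecreasing. They form a complete space in the uniform metric. Since $Y$ is a Hilbert space, $b=B'$ exists almost everywhere. Define

$$\mathcal KZ(t)=\Big(0,S_0+\int_0^tf(S)\Big)+\int G_S(t,0,\cdot)\,dn_0+\int_0^t\!\!\int G_S(t,s,\cdot)\,B'(s)\,dm\,ds .$$

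With $n$ given by (2), we have $(\mathcal KZ)'=(0,f(S))+\langle h(\cdot,S),n\rangle$. So fixed points correspond exactly to solutions. By (A3),

$$\|n(t)\|\le M\|n_0\|+M\|w\|_Y\int_0^t|b(s)|\,ds. \tag{11}$$

Hence $\mathcal K$ maps the space into itself.

By (8), replacing $S$ by $\tilde S$ changes $\mathcal KZ$ by at most $CT\sup|S-\tilde S|$. Since $G_S(t,t,\cdot)=0$, integration by parts gives

$$\int_0^t\!\!\int G_S\,(B-\tilde B)'\,dm\,ds=-\int_0^t\!\!\int\partial_sG_S\,(B-\tilde B)\,dm\,ds .$$

This is bounded by $CT\sup|B-\tilde B|$, because $|\partial_sG_S|\le Cw$. Thus $\mathcal K$ is a contraction for small $T$.

Any two solutions with the same datum lie in such a space for large $\Lambda$ and small $T$. Formula (2) can be restarted at any time, so uniqueness follows.

Since $|b|\le L\|n\|$, inequality (11) bounds $\|n(t)\|$ on bounded time intervals. The local existence time is therefore bounded below on such intervals while $S$ stays in a compact subset of $V$. This proves the continuation statement.

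Continuity of $\|n(t)\|=\langle w,n(t)\rangle$ follows from (2) by dominated convergence. If $n_0$ has a density, then (6) and (7) show that both terms of (2) vanish for the indicator of a Lebesgue null set. ∎

## 5. An exact identity

For a solution, put

$$y=b-b_*,\qquad z=S-S_*,\qquad v=S',\qquad u=(y,v,z).$$

Define

$$q(x,S)=\begin{cases}g_*(x)/g(x,S),&x\in I_0,\\1,&x\in I_1,\end{cases}$$

and

$$c(s,x)=\mu_*(x)-(\mu q)(x,S(s))-\partial_s\big[q(x,S(s))\big].$$

By (A1) and (A2), $|q-1|\le C|z|$ and $|c|\le C(|z|+|v|)$.

**Lemma 6.** *For $\psi\in\mathcal T$, with $\Psi$ as in (2),*

$$
\begin{aligned}
\langle\psi,n(t)-q(\cdot,S(t))n_*\rangle={}&\langle\Psi(0,\cdot),n_0-q(\cdot,S_0)n_*\rangle\\
&+\int_0^t\Big[\int\Psi\,y(s)\,dm+\int\Psi\,c\,n_*\,dx\Big]ds\\
&+\int_0^t\!\!\int_{I_1}\partial_x\Psi\,\big(g(x,S(s))-g_*\big)\,n_*\,dx\,ds .
\end{aligned}\tag{12}
$$

*Consequently, with $C$ independent of the solution,*

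$$\|n(t)-n_*\|_\flat\le C\Big(e^{-\nu t}\eta+|z(t)|+\int_0^t(1+a)e^{-\nu a}|u(t-a)|\,da\Big). \tag{13}$$

*Proof.* Let $\varphi$ be bounded and Lipschitz. By (7), the chain rule applies to $a\mapsto\varphi(X_*(a,\xi))F_*(a,\xi)$ for $\xi\in I_0$. Integrating its derivative and using (3) gives

$$\int(g_*\varphi'-\mu_*\varphi)\,n_*\,dx=-\int\varphi\,b_*\,dm. \tag{14}$$

First suppose that $\psi$ is bounded and Lipschitz on $I$. By Lemmas 2 and 3, $\Psi$ is bounded and Lipschitz on $[0,t]\times I$. We claim that

$$\partial_s\Psi+g\,\partial_x\Psi=\mu\Psi\quad\text{almost everywhere}.$$

To see this, differentiate $\Psi(s,x)=\Psi(r,X_S(r,s,x))F_S(r,s,x)$ from the right at $r=s$. The function $\Psi$ is differentiable almost everywhere by Rademacher's theorem. The right derivatives of $X_S$ and $F_S$ are $g(x,S(s))$ and $-\mu(x,S(s))$ for every $x\in I_1$. By the construction in Lemma 2, the same holds at every $x\in I_0$ that is a Lebesgue point of both $1/g(\cdot,S(s))$ and $(\mu/g)(\cdot,S(s))$. This proves the claim.

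Now $gq=g_*+1_{I_1}(g-g_*)$. Using the claim and then (14), we find for almost every $s$ that

$$
\begin{aligned}
\frac d{ds}\int\Psi q\,n_*\,dx&=\int\big(-gq\,\partial_x\Psi+\mu q\Psi+\Psi\,\partial_sq\big)n_*\,dx\\
&=\int\Psi b_*\,dm-\int\Psi c\,n_*\,dx-\int_{I_1}\partial_x\Psi\,(g-g_*)\,n_*\,dx .
\end{aligned}
$$

Integrate over $[0,t]$ and subtract from (2). This gives (12).

For general $\psi\in\mathcal T$, write $\psi=\psi_0+\psi_1$, where $\psi_1(x)=\psi(\max(x,x_1))$, or $\psi_1=0$ if $x_1=\infty$. The function $\psi_1$ is locally Lipschitz. Identity (12) follows for it by cutting off at infinity and using (9) and dominated convergence.

For a test function that vanishes on $I_1$, the last line of (12) is zero, because $I_1$ is forward invariant. For such functions, both sides of (12) are integrals against signed measures on $I_0$ of finite weighted norm. These measures agree on Lipschitz functions with compact support in $I_0$, so they are equal. Hence (12) holds for $\psi_0$.

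Estimate (13) follows from (12), (9), (A3), and the bounds on $q-1$ and $c$. ∎

## 6. Linearisation

From now on we also assume (A4). Put $\rho=1_{I_0}\dot g/g_*$ and define

$$
\begin{aligned}
K_0&=(0,f'(S_*))+\int(\dot h-h_*\rho)\,n_*\,dx,\\
K_1(a)y&=\int k(a,\cdot)\,y\,dm,\qquad K_2(a)=\int k(a,\cdot)\,\rho\,n_*\,dx,\\
K_3(a)&=\int k(a,\cdot)(\mu_*\rho-\dot\mu)\,n_*\,dx+\int_{I_1}\partial_xk(a,\cdot)\,\dot g\,n_*\,dx .
\end{aligned}
$$

The operator $K_1(a)$ maps $Y$ to $E$, and the others map $\mathbb R^d$ to $E$. The Hilbert–Schmidt norm of $K_1(a)$ is $(\int|k(a,\cdot)|^2dm)^{1/2}$. So by (9), the Hilbert–Schmidt norms of $K_1,K_2,K_3$ are at most $C(1+a)e^{-\nu a}$.

With a hat denoting the Laplace transform, (10) gives

$$\Delta(\lambda)(y,z)=(y,\lambda z)-\hat K_1(\lambda)y-\big(K_0+\lambda\hat K_2(\lambda)+\hat K_3(\lambda)\big)z. \tag{15}$$

For $T\le\infty$, write $\|u\|_{\sigma,T}=\operatorname{ess\,sup}_{0<t<T}e^{-\sigma t}|u(t)|$. In convolutions, functions defined for positive times are extended by zero.

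**Lemma 7.** *Let $\sigma>-\nu$ and $\Lambda,\varepsilon>0$. There is $\delta>0$ such that every solution with $|z|\le\delta$ and $|v|\le\Lambda$ on $[0,T)$ satisfies*

$$(y,v)=K_0z+K_1*y+K_2*v+K_3*z+p+N,\qquad\|N\|_{\sigma,T}\le\varepsilon\|u\|_{\sigma,T}, \tag{16}$$

*where*

$$p(t)=\langle k_S(t,0,\cdot),n_0-q(\cdot,S_0)n_*\rangle,\qquad|p(t)|\le Ce^{-\nu t}\eta .$$

*Proof.* The bound on $p$ follows from (A3). Subtracting the steady equations from (1) gives, at time $t$,

$$(y,v)=\Big[(0,f(S)-f(S_*))+\int\big((hq)(x,S)-h_*\big)n_*\,dx\Big]+\langle h(\cdot,S),n-qn_*\rangle .$$

By (A1), (A4) and dominated convergence, the bracket equals $K_0z+o(|z|)$. To the last term apply (12), after taking inner products with vectors of $E$. Then $\Psi=k_S(t,\cdot,\cdot)$, and the initial term is $p(t)$.

*Step 1: the sources.* Dominated convergence also gives, as $z\to0$,

$$\int w\,\big|c-\rho v-(\mu_*\rho-\dot\mu)z\big|\,n_*\,dx+\int_{I_1}w\,|g-g_*-\dot gz|\,n_*\,dx=o(1)\,(|z|+|v|).$$

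For the term containing $v$, we use that $\partial_Sq(x,S)\to-\rho(x)$ boundedly as $S\to S_*$. By (9), replacing the sources in (12) by their linear parts causes an error of at most $o(1)e^{\sigma t}\|u\|_{\sigma,T}$ as $\delta\to0$.

*Step 2: the kernels.* What remains are the three convolutions in (16), but with kernels $K_i^{S,t}(a)$ in which $k_S(t,t-a,\cdot)$ replaces $k(a,\cdot)$. Extend $S|_{[0,t]}$ by constants. It suffices to prove that

$$\int_0^\infty e^{-\sigma a}\|K_i^{S,t}(a)-K_i(a)\|\,da\to0\qquad(\delta\to0), \tag{17}$$

uniformly in $t$ and in the admissible $S$.

By translation in time, it is enough to take $t=0$ and a sequence $S_j$ as in Lemma 4. By (9), it is enough to integrate over a bounded interval of $a$. Put

$$d_j(a,x)=k_{S_j}(0,-a,x)-k(a,x).$$

We have $|d_j|\le Cw$. Lemma 4 and dominated convergence therefore give

$$\iint|d_j|^2\,da\,dm\to0,\qquad\iint|d_j|\,da\;n_*\,dx\to0 .$$

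This handles every term except $\int_{I_1}\partial_xd_j\,\dot g\,n_*\,dx$.

For that term we have $|\partial_xd_j|\le Cw$ and $\dot gn_*\in L^1(w\,dx)$. By density we may replace $\dot gn_*$ by a function $\varphi\in C_c^1(x_1,\infty)$. Then

$$\int\partial_xd_j\,\varphi\,dx=-\int d_j\,\varphi'\,dx\to0$$

boundedly in $a$, by the pointwise part of Lemma 4. This proves (17). ∎

We now write (16) as a pure convolution equation. With $z_0=z(0)$,

$$z(t)=e^{-\nu t}z_0+\int_0^te^{-\nu a}(v+\nu z)(t-a)\,da .$$

Define a kernel on $E\times\mathbb R^d$ by

$$K(a)u=\Big(K_1(a)y+K_2(a)v+K_3(a)z+e^{-\nu a}K_0(v+\nu z),\;e^{-\nu a}(v+\nu z)\Big).$$

Then $u-K*u=(e^{-\nu t}K_0z_0+p+N,\;e^{-\nu t}z_0)$. Under the hypotheses of Lemma 7, therefore,

$$\|u-K*u\|_{\sigma,T}\le C\eta+\varepsilon\|u\|_{\sigma,T}. \tag{18}$$

By (15), the equation $u=\hat K(\lambda)u$ is equivalent to $v=\lambda z$ and $\Delta(\lambda)(y,z)=0$. Since $\hat K(\lambda)$ is compact, the roots are exactly the points at which $1-\hat K(\lambda)$ is not invertible.

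The function $\hat K$ is analytic. By the Riemann–Lebesgue lemma, it tends to zero at infinity in each half-plane $\operatorname{Re}\lambda\ge\sigma>-\nu$. The analytic Fredholm theorem shows that such a half-plane contains finitely many roots.

The next lemma is a form of the Paley–Wiener theorem; compare [9, Chapter 2]. We include a proof because $K$ is operator-valued.

**Lemma 8.** *Let $\sigma>-\nu$, and suppose that no root has real part $\sigma$. There is $C_\sigma$ such that*

$$\|u\|_{\sigma,\infty}\le C_\sigma\|u-K*u\|_{\sigma,\infty}$$

*whenever the left side is finite. If no root has real part at least $\sigma$, the same inequality holds for $\|\cdot\|_{\sigma,T}$, uniformly in $T$.*

*Proof.* The inverse $(1-\hat K)^{-1}$ is bounded on some strip $|\operatorname{Re}\lambda-\sigma|\le\theta$, with $0<\theta<\sigma+\nu$. There the function $\Phi=\hat K(1-\hat K)^{-1}\hat K$ satisfies $\|\Phi\|\le C\|\hat K\|_{HS}^2$. By Plancherel's theorem in the space of Hilbert–Schmidt operators, its $L^1$ norms on vertical lines in the strip are bounded. Set

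$$R(t)=K(t)+\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\sigma}e^{\lambda t}\Phi(\lambda)\,d\lambda\qquad(t\in\mathbb R).$$

Shifting the line to $\sigma\pm\theta$ gives $\|R(t)\|\le Ce^{\sigma t-\theta|t|}$.

On the line $\operatorname{Re}\lambda=\sigma$, the two-sided transform of $R$ is $\hat K+\Phi=(1-\hat K)^{-1}-1$. Hence $R=K+R*K$, and so

$$u=(u-K*u)+R*(u-K*u).$$

This proves the first assertion.

In the second case, $(1-\hat K)^{-1}$ is bounded on the whole half-plane $\operatorname{Re}\lambda\ge\sigma$. Moving the line to $+\infty$ shows that $R(t)=0$ for $t<0$. The last identity on $[0,T)$ then involves only values on $[0,T)$. ∎

## 7. Proof of Theorem 1

Well-posedness and the finiteness of the set of roots in each half-plane have been proved. The inner product of $h(\cdot,S)$ with any unit vector lies in a fixed multiple of $\mathcal T$. So (1) gives

$$|u(t)|\le CD(t) \tag{19}$$

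for almost every $t$, and $|y(t)|\le CD(t)$ for every $t$.

### The exponential estimate

Take $\sigma=-\alpha$ and $\Lambda=\sup_V|f|+L(\|n_*\|+1)$. Let $\delta_0$ be given by Lemma 7 for $\varepsilon=1/(2C_\sigma)$, and smaller than the radius of $V$. Consider a compact interval $[0,T]$ on which

$$|z|\le\delta_0,\qquad\|n\|\le\|n_*\|+1. \tag{20}$$

There $|v|\le\Lambda$ and $u$ is bounded. Lemma 8 and (18) give $\|u\|_{-\alpha,T}\le C\eta$. By (13), $D(t)\le Ce^{-\alpha t}\eta$ on $[0,T]$, with $C$ independent of $T$.

Since $w$ is a multiple of an element of $\mathcal T$, we also have

$$\big|\,\|n(t)\|-\|n_*\|\,\big|\le Ce^{-\alpha t}\eta. \tag{21}$$

For small $\eta$, both inequalities in (20) thus hold with a fixed margin. By continuity and Proposition 5, the solution is global and (20) holds for all time. Together with (19), this proves (5).

### Asymptotic stability in the strong norm

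If $x_1=\infty$, this is contained in (5). Otherwise, let $x_\infty\in(x_1,\infty]$ be the first zero of $g_*$, or $\infty$ if there is none. By (3), $n_*$ is concentrated on $[x_b,x_\infty)$.

Given $\varepsilon>0$, choose $x_2\in(x_1,x_\infty)$ with $\int_{x_2}^\infty wn_*\,dx<\varepsilon$. Put

$$A(t)=\|1_{[x_b,x_2)}(n(t)-n_*)\|.$$

Since $n(t)\ge0$,

$$\|n(t)-n_*\|\le2A(t)+\big|\,\|n(t)\|-\|n_*\|\,\big|+2\varepsilon. \tag{22}$$

On a smaller ball $V_2$ around $S_*$, hypotheses (A1)–(A3) hold with $x_2$ in place of $x_1$. Suppose that $S(t)\in V_2$ for $t\ge t_0$. Apply (13) with $x_2$, starting at time $t_0$, and use the decay of $u$ already proved. This gives

$$A(t)\le C_\varepsilon\big(e^{-\nu(t-t_0)}\|n(t_0)-n_*\|+e^{-\alpha t}\eta\big)\qquad(t\ge t_0).$$

If $\eta$ is small enough, depending on $\varepsilon$, we may take $t_0=0$. Then (21) and (22) give $\sup_t\|n(t)-n_*\|\le3\varepsilon$. This proves stability.

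For every solution covered by (5), some $t_0$ is admissible, so $\limsup_{t\to\infty}\|n(t)-n_*\|\le2\varepsilon$. Since $\varepsilon$ is arbitrary, part (a) follows.

### Proof of (b)

Increasing $\sigma$ strengthens the claim, so we may assume that no root has real part $\sigma$.

The operator $\Delta(\lambda_0)$ is a compact perturbation of the identity and is not injective. Hence there is a continuous complex-linear functional $\ell\ne0$ with $\ell\Delta(\lambda_0)=0$. We can choose $e\in\mathbb R^d$ and $0\le\zeta\in C_c^\infty(x_b,\infty)$ such that

$$\ell\Big((0,e)+\int P_{\lambda_0}\zeta\,dx\Big)\ne0. \tag{23}$$

Otherwise $\ell$ would vanish on $\{0\}\times\mathbb C^d$ and, by continuity of $P_{\lambda_0}$, at every $P_{\lambda_0}(x)$. Then (4) would give $\ell(y,0)=\ell\Delta(\lambda_0)(y,0)=0$ for all $y$, so that $\ell=0$.

Suppose that the claim fails for this pair $(\zeta,e)$. Then there are $\varepsilon_j\downarrow0$ and global solutions with data $(n_*+\varepsilon_j\zeta,S_*+\varepsilon_je)$ such that

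$$\sup_tD_j(t)\to0,\qquad D_j(t)=O(e^{\sigma t})\ \text{ for each }j.$$

By (19), $\|u_j\|_{\sigma,\infty}$ is finite, and $|v_j|\le1$ for large $j$. Lemma 7, inequality (18) and Lemma 8 give

$$\|u_j\|_{\sigma,\infty}\le C\varepsilon_j,\qquad\|N_j\|_{\sigma,\infty}=o(\varepsilon_j).$$

Since $\operatorname{Re}\lambda_0>\sigma$, we may take the Laplace transform of (16) at $\lambda_0$. Using $\hat v_j=\lambda_0\hat z_j-\varepsilon_je$ and (15), we obtain

$$\Delta(\lambda_0)(\hat y_j,\hat z_j)=\varepsilon_j(0,e)-\varepsilon_j\hat K_2(\lambda_0)e+\hat p_j(\lambda_0)+o(\varepsilon_j). \tag{24}$$

It remains to find the limit of $\hat p_j(\lambda_0)/\varepsilon_j$. By dominated convergence,

$$\varepsilon_j^{-1}\big(n_*+\varepsilon_j\zeta-q(\cdot,S_*+\varepsilon_je)\,n_*\big)\to\zeta+(\rho e)\,n_*\quad\text{in }L^1(w\,dx).$$

Also, for every $x$,

$$\int_0^\infty e^{-\lambda_0t}k_{S_j}(t,0,x)\,dt\to P_{\lambda_0}(x),$$

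and these integrals are bounded by $Cw(x)$. Indeed, (A3) controls the tails. On bounded intervals, integrate by parts and use the convergence of $G_{S_j}$ given by (8). Therefore

$$\hat p_j(\lambda_0)/\varepsilon_j\to\int P_{\lambda_0}\zeta\,dx+\hat K_2(\lambda_0)e .$$

Apply $\ell$ to (24), divide by $\varepsilon_j$, and let $j\to\infty$. The result contradicts (23).

Finally, take $\delta$ smaller than the radius of $V$. By Proposition 5, a solution that is not global has $D(t)>\delta$ at some time. So the case $\sigma=0$ gives instability. ∎

## 8. Consequences

### 8.1 The theorem of [1], in all admissible weights

Assume the hypotheses of [1] on the rates, listed in Section 1. Take $x_1=\infty$ and $w=e^{\kappa(x-x_b)}$, with $0\le\kappa<\hat\mu/g_\infty$. Then (A1), (A2) and (A4) hold. The two conditions at infinity give

$$F_S(t,s,x)\le Ce^{-\hat\mu(t-s)},\qquad X_S(t,s,x)\le x+g_\infty(t-s)+C.$$

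So (A3) holds with $\nu=\hat\mu-\kappa g_\infty$.

To compare the characteristic equations, write $\xi(a)=X_*(a,x_b)$ and $\bar F(a)=F_*(a,x_b)$, and put

$$\mathsf K(a,s)=\dot g(\xi(s))\exp\int_s^ag_*'(\xi(r))\,dr .$$

At $x=\xi(s)$ we have $n_*dx=b_*\bar F(s)\,ds$ and $\bar F(s)k(a-s,x)=\bar F(a)h_*(\xi(a))$. The variational equation gives

$$\bar F(s)\,\partial_xk(a-s,x)\,\dot g(x)=\bar F(a)\Big[h_*'(\xi(a))\mathsf K(a,s)-h_*(\xi(a))\int_s^a\mu_*'(\xi(r))\mathsf K(r,s)\,dr\Big].$$

Inserting these formulas in (4) and using Fubini's theorem yields the matrix $(m_{ij}(\lambda))$ of [1, Section 5]. Thus [1, Theorem 5.5] holds for every $0\le\kappa<\hat\mu/g_\infty$, together with the exponential estimate (5).

### 8.2 Jumps and distributed births

Take $w=1$ and $x_1=\infty$. Theorem 1 applies in unweighted $L^1$, and in the total variation norm, if for $S$ near $S_*$:

* $g,\mu,\beta,\gamma$ are bounded and Borel in $x$, with $\mu,\beta\ge0$;
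* they are $C^1$ in $S$ with bounded derivatives, and $f$ is $C^1$;
* $g\ge g_0>0$, and $\mu\ge\nu>0$ for large $x$.

All four rates may therefore jump, at any number of sizes. The birth law may be a point mass. It may also be any bounded measurable kernel on a bounded interval of birth sizes, with the stated dependence on $S$. In that case take $m$ to be Lebesgue measure on the interval.

### 8.3 Growth that stops

Consider the *Daphnia* rates (compare [4])

$$g=c_1\big(x_m\phi(S)-x\big)_+,\qquad\beta=c_2\phi(S)x^21_{x\ge x_A},\qquad\gamma=c_3\phi(S)x^2.$$

Here $\phi(S)=S/(c_4+S)$, the $c_i$ are positive, $0<x_b<x_A$, the mortality $\mu>0$ is constant, and $f$ is $C^1$.

At a steady state with $b_*>0$ we must have $x_m\phi(S_*)>x_A$. Choose $x_1=x_A$, $w=1+x^2$, $\omega=0$, $\nu=\mu$ and $V$ small. Then (A1) and (A2) hold. Condition (A3) holds because $X_S\le\max(x,x_m)$. Condition (A4) holds because $n_*$ is concentrated on $x<x_m\phi(S_*)$. So Theorem 1 applies at every positive steady state, with no restriction on the parameters.

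### 8.4 Direct density dependence

Replace the resource equation by $S(t)=\langle\chi,n(t)\rangle$, where $\chi\in C^2(I;\mathbb R^d)$ and $|\chi|+|\chi'|+|\chi''|\le Cw$. Assume (A1)–(A4) for $g,\mu,\beta$. Define $P^0_\lambda$ like $P_\lambda$, with $(\beta,\chi)$ in place of $h$, and put

$$\Delta^0(\lambda)(y,z)=(y,z)-\int P_\lambda^0\,y\,dm-\int\big((\dot\beta,0)-P^0_\lambda\dot\mu+(P^0_\lambda)'\dot g\big)z\;n_*\,dx .$$

**Corollary 9.** *Theorem 1 holds for this model, with $\Delta^0$ in place of $\Delta$, and with $e=\langle\chi,\zeta\rangle$ in (b).*

*Proof.* Let $Jy=\int\chi y\,dm$, and set

$$f(S)=-\nu S,\qquad-\gamma=\nu\chi+g\chi'-\mu\chi+J\beta .$$

These functions satisfy our hypotheses. By (2), $\frac d{dt}\langle\chi,n\rangle=\langle g\chi'-\mu\chi,n\rangle+Jb$. The resource equation in (1) therefore reads

$$(S-\langle\chi,n\rangle)'=-\nu\,(S-\langle\chi,n\rangle).$$

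So the solutions of the present model are exactly the solutions of (1) with $S_0=\langle\chi,n_0\rangle$.

Let $\Gamma_\lambda(y,z)=(y,(\lambda+\nu)z+Jy)$, which is invertible for $\operatorname{Re}\lambda>-\nu$. Integration by parts in $a$ gives $P_\lambda+(0,\chi)=\Gamma_\lambda P^0_\lambda$. Substituting this in (4) gives $\Delta=\Gamma_\lambda\Delta^0$. The roots therefore coincide, and (a) follows.

For (b), we need (23) with $e=\langle\chi,\zeta\rangle$. If no $\zeta$ achieved this, then $\ell^0=\ell\Gamma_{\lambda_0}$ would annihilate every $P^0_{\lambda_0}(x)$, and hence also $(P^0_{\lambda_0})'(x)$. The identity $\ell^0\Delta^0(\lambda_0)=0$ would then give first $\ell^0(y,0)=0$ for all $y$, and next $\ell^0(0,z)=0$ for all $z$. This contradicts $\ell\ne0$. ∎

**Scope.** Theorem 1 does not decide the critical case, in which the rightmost roots lie on the imaginary axis. For $x_1<\infty$, it gives convergence in $\|\cdot\|$ but a rate only in $\|\cdot\|_\flat$. It does not cover infinite-dimensional environments, or birth laws without a common reference measure, such as exact halving.
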